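\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the fractal sets connected by an indecomposable Steiner tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets on which the triple points of an indecomposable
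Steiner tree of finite length in $\RR^d$, $d\ge2$, can accumulate. They are
exactly the compact sets of zero length which lie on a rectifiable curve.
In particular the Hausdorff dimension can be $1$, the largest possible value.
Moreover, for every $s\in(0,1)$ we construct a planar self-similar
indecomposable Steiner tree whose leaves form a self-similar Cantor set of
dimension $s$. Both results rest on a flexibility property of the problem:
every embedded tree of finite length, finite or infinite, whose edges meet in
threes at 120 degrees has an arbitrarily small perturbation which is the
essentially unique shortest connection of its endpoints.
\end{abstract}

\maketitle

\section{Introduction}

Given a compact set $C\subset\RR^d$, the Steiner problem asks for a set $S$
of least length $\HH^1(S)$ for which $S\cup C$ is connected.
For finite $C$ this is a classical and NP-hard problem, whose solutions are
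finite trees \cite{GilPol68,GarGraJoh77}.
For arbitrary compact data, Paolini and Stepanov \cite{PaoSte13} proved that
solutions exist. They also showed that, away from $C$, a solution of finite
length consists of locally finitely many segments meeting in threes at 120
degrees; a quantitative version is given in \cite{CheProTep26}.
The triple points may accumulate on $C$. We call the set of their accumulation
points the \emph{singular set} of $S$ and denote it by $\Sing S$.

It is easy to assemble complicated solutions from small ones joined at points
of $C$. The interest therefore lies in \emph{indecomposable} solutions, those
for which $S\setminus C$ is connected. How large and how irregular can the
singular set of such a tree be?

So far this question has been approached through examples.
Paolini, Stepanov and Teplitskaya \cite{PaoSteTep15} found a binary Steiner
tree with an uncountable singular set of dimension zero, and asked whether a
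self-similar fractal can occur. Cherkashin and Teplitskaya \cite{CheTep23}
showed that it can: the binary tree whose edges shrink by a factor $\lambda$
at each branching is minimal if $\lambda<1/300$.
Paolini and Stepanov \cite{PaoSte23} extended this to $\lambda<1/25$, proved
uniqueness, and obtained a tree containing Steiner trees of all combinatorial
types. Their singular sets have dimension less than
$\log2/\log25\approx0.215$, and we have found no larger value in the
literature. Trees with one and with four singular points are constructed in
\cite{ChePaoTep24} and \cite{CheProTep26}.
In another direction, Ivanov and Tuzhilin \cite{IvaTuz09} (see also
\cite{IvaMelTuz14}) proved that a finite locally minimal tree becomes a
shortest tree when enough points of its edges are added to the datum.
These points, however, make the tree decomposable.

In this paper we answer the question completely, in every dimension $d\ge2$.
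\emph{A compact set $K$ is the singular set of an indecomposable Steiner tree
of finite length if and only if $\HH^1(K)=0$ and $K$ lies on a rectifiable
curve} (Theorem~\ref{th:singular}).
Both conditions hold for any connected set of finite length in place of a
minimizer, if $K$ is contained in its closure and disjoint from the set
itself. So minimality imposes no further restriction.
The datum in our construction consists of $K$ and of countably many isolated
points which accumulate exactly on $K$.
We also treat the setting of \cite{CheTep23,PaoSte23}, where the datum is
just a self-similar set and a root. There we show that \emph{every dimension
$s\in(0,1)$ occurs in the plane} (Theorem~\ref{th:selfsimilar}), and this
range is optimal.

The main tool is stated in terms of the following class of trees.
Consider a finite or countable family of segments $e=[o_e,v_e]$, called
\emph{edges}, and let $\nu_e$ be the unit vector pointing from $o_e$ to $v_e$.
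Each edge $e$ has either no children or two children $e_1,e_2$, which satisfy
\[
  o_{e_1}=o_{e_2}=v_e,\qquad \nu_e=\nu_{e_1}+\nu_{e_2},
\]
so that the three edges form angles of 120 degrees.
All edges descend from one edge, the \emph{trunk}, whose initial point is the
\emph{root}. Suppose that the total length is finite, so that every infinite
chain of successive edges has a limit point. Suppose also that edges meet only
at the endpoints prescribed above, that different infinite chains issuing
from the root have different limits, and that no limit lies on an edge.
We then call the union $T$ of the edges and of the limits a
\emph{regular tree}. The limits form the set $\Sing T$. Together with the root
and the ends $v_e$ of the childless edges, they form the set $\End T$ of
endpoints of $T$.

Theorem~\ref{th:approx} says that \emph{every regular tree can be
approximated, in Hausdorff distance and in length, by a regular tree with the
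same singular set which is the essentially unique Steiner tree of its
endpoints}. Thus indecomposable Steiner trees realize approximately every
locally minimal shape, as well as every combinatorial type.

The approximation replaces each edge by a \emph{wire}, a nearly straight tree
with many tiny side branches (Figure~\ref{fig:wire}). Their tips force a
competitor to follow the edge, as the added points of \cite{IvaTuz09} do,
but they are endpoints and so do not decompose the tree.
The passage to infinite trees borrows from \cite{CheTep23,PaoSte23} the idea
of a recursion on problems whose root slides on a line, and from
\cite{PaoSte23} the proof of uniqueness by contracting the displacements of
these roots. In those papers a competitor can be cut into branches because
$\lambda$ is small. Here the cuts come from Go\l\k{a}b's theorem, and no
quantitative separation of the branches is needed.

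\section{Notation and preliminaries}

Throughout, $d\ge2$. For a set $S$ we write $|S|:=\HH^1(S)$, and $N_\eps(S)$
is its open $\eps$-neighbourhood. A \emph{continuum} is a nonempty compact
connected set. By $\M(C)$ we denote the family of solutions to the Steiner
problem with datum $C$.

If $T$ is a regular tree, $f\succeq e$ means that the edge $f$ is $e$ or a
descendant of $e$, and $T_e\subset T$ is the regular tree with trunk $e$.
The embeddedness conditions in the definition amount to saying that the sets
$e$, $T_{e_1}$, $T_{e_2}$ pairwise meet only in $v_e$, for every edge $e$ with
children. The trees $T_e$ with $e$ of generation $n$ cover $\Sing T$, and the
sum of their diameters tends to zero. Hence $|\End T|=0$ and $|T|=\sum_e|e|$.
The set $T\setminus\End T$ is connected, and the only connected subset of $T$
containing $\End T$ is $T$.

\subsection{Preparatory results}

We use the following facts, for which see \cite{PaoSte13} and
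\cite{AlbOtt17}.

\begin{proposition}[known facts]\label{prop:known}\leavevmode
\begin{itemize}
\item[(i)] If $S$ is connected and $|S|<\infty$, then $|\bar S|=|S|$.
A continuum $S$ of finite length is arcwise connected and is the image of a
closed curve of length at most $2|S|$.
\item[(ii)] \textup{(Blaschke, Go\l\k{a}b)} A bounded sequence of continua
has a subsequence $S_k$ converging in Hausdorff distance to a continuum $S$,
and $|S\setminus F|\le\liminf|S_k\setminus F|$ for every closed set $F$.
\item[(iii)] \textup{(Coarea inequality)} If $S$ is a Borel set and $\nu$ is
a unit vector, then $|S|\ge\int_\RR\#\{x\in S\colon \nu\cdot x=t\}\,dt$.
\item[(iv)] If $C$ is compact, $S\in\M(C)$ and $|S|<\infty$, then $S\cup C$
is compact, and near each point of $S\setminus C$ the set $S$ is a segment or
a union of three segments meeting at 120 degrees.
\end{itemize}
\end{proposition}

By (ii), all the minimum problems over continua considered below have
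solutions. Note also that a nonempty relatively open subset of a nontrivial
continuum has positive length. In particular a continuum of finite length is
strictly longer than each of its proper subcontinua.

The next lemma is a form of Maxwell's length formula \cite{GilPol68}.

\begin{lemma}\label{lm:tripod}
Let $\nu=\nu_1+\nu_2$ be unit vectors, and let $\ell,\ell_1,\ell_2$ be the
lines through a point $v$ with directions $\nu,\nu_1,\nu_2$.
If a continuum $S$ contains the points $z,z_1,z_2$, then
\[
  |S|\ge\nu\cdot(v-z)+\nu_1\cdot(z_1-v)+\nu_2\cdot(z_2-v).
\]
In case of equality $S=[z,y]\cup[y,z_1]\cup[y,z_2]$, where $y-z$ and $z_i-y$
are nonnegative multiples of $\nu$ and $\nu_i$. Moreover, in that case
\[
  \dist(z,\ell)\le\dist(z_1,\ell_1)+\dist(z_2,\ell_2),
\]
and $y=v$ if the right hand side vanishes.
\end{lemma}
\begin{proof}
We may assume $|S|<\infty$. Then $S$ contains three arcs, possibly trivial,
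which join a point $y$ to $z,z_1,z_2$ and have only $y$ in common. Their
lengths are at least $\nu\cdot(y-z)$ and $\nu_i\cdot(z_i-y)$, and the sum of
these numbers does not depend on $y$. This gives the inequality and the shape
of $S$ in the equality case. In that case the three distances are the norms of
$(y-v)\wedge\nu$ and $(y-v)\wedge\nu_i$, and the last claims follow.
\end{proof}

\begin{lemma}\label{lm:crossing}
Write points as $(t,y)\in\RR\times\RR^{d-1}$. Let $X$ be a nonempty compact
subset of the cylinder $Z=\{|y|\le r\}$. Let $S$ be a shortest continuum which
contains $X$ and meets one or two given hyperplanes $\{t=\mathrm{const}\}$,
and suppose $|S|<\infty$. Then $S\subset Z$.

Suppose further that the slab $\{t_0<t<t_1\}$ is disjoint from $X$ and from
these hyperplanes, that $t_1-t_0>6r$, and that $S$ meets both $\{t\le t_0\}$
and $\{t\ge t_1\}$. Then some hyperplane $\{t=\mathrm{const}\}$ in the slab
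meets $S$ in exactly one point, and hence divides $S$ into two continua.
\end{lemma}
\begin{proof}
The nearest point projection $\pi$ onto $Z$ preserves $t$ and satisfies
\[
  |\pi p-\pi q|^2+(\dist(p,Z)-\dist(q,Z))^2\le|p-q|^2 .
\]
So it strictly shortens every rectifiable arc from $X$ to a point outside $Z$.
By minimality $S\subset Z$.

Let $t_0=0$ and $t_1=L$. The nearest point projection onto the convex set
$Z\cap\{t+|y|\le r\}$ fixes $Z\cap\{t\le0\}$ and sends $Z\cap\{t=2r\}$ to the
point $(r,0)$. Define $F$ to be this projection on $Z\cap\{t\le2r\}$, and to
be the symmetric projection on $Z\cap\{t\ge L-2r\}$. On the remaining part
$W=Z\cap\{2r<t<L-2r\}$ let $F$ be the affine function of $t$ which
interpolates between $(r,0)$ and $(L-r,0)$.
Then $F$ is continuous and fixes the points of $Z$ outside the slab.
So $F(S)$ is a competitor, and $|F(S)|\le|S\setminus W|+L-2r$.
Minimality gives $|S\cap W|\le L-2r<2(L-4r)$. By the coarea inequality some
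cross-section of $W$ contains fewer than two points of $S$. It contains one
point because $S$ is connected.
\end{proof}

We now define wires. Let $e=[o,v]$ be a segment with direction $\nu$, let
$\xi\perp\nu$ be a unit vector, and put $u=(\nu+\sqrt3\,\xi)/2$, $w=u-\nu$.
The \emph{jog} of size $\eta$ starting at $P$ is the set
$[a,P]\cup[P,Q]\cup[Q,b]$, where
\[
  Q=P+3\eta u,\qquad a=P-\eta w,\qquad b=Q+\eta w.
\]
The points $a$ and $b$ are its \emph{tips}. One has
\begin{equation}\label{eq:jog}
  w\cdot(b-a)=5\eta-\nu\cdot(Q-P)=\tfrac72\eta,
  \qquad \nu\cdot(b-a)=\tfrac12\eta>0 .
\end{equation}
A \emph{wire} $G$ on $e$ runs from $o$ to $v$. It consists of an even number
$N\ge0$ of jogs of size $\eta$, built alternately with $\xi$ and $-\xi$, and of
$N+1$ segments with direction $\nu$. These segments join $o$ to the first $P$,
each $Q$ to the next $P$, and the last $Q$ to $v$. We require that the
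$\nu$-coordinates of consecutive starting points differ by more than $25\eta$.
For $N=0$ the wire is $e$ itself.
A wire is a finite regular tree contained in $N_{4\eta}(e)$, and
$|G|=|e|+\frac72N\eta$.

\begin{figure}
\begin{tikzpicture}
\draw[dotted] (0,0)--(8.5,0);
\draw[thick] (0,0)--(1.5,0)--(2.1,1.039)--(6,1.039)--(6.6,0)--(8.5,0);
\draw[thick] (1.5,0)--(1.7,-0.346) (2.1,1.039)--(1.9,1.386)
             (6,1.039)--(6.2,1.386) (6.6,0)--(6.4,-0.346);
\fill (1.7,-0.346) circle (1.5pt) (1.9,1.386) circle (1.5pt)
      (6.2,1.386) circle (1.5pt) (6.4,-0.346) circle (1.5pt);
\node[left] at (0,0) {$o$}; \node[right] at (8.5,0) {$v$};
\node[above left] at (1.5,0) {$P$}; \node[below right] at (2.1,1.039) {$Q$};
\node[right] at (1.7,-0.346) {$a$}; \node[left] at (1.9,1.386) {$b$};
\end{tikzpicture}
\caption{A wire with two jogs (not to scale).}\label{fig:wire}
\end{figure}

\begin{lemma}\label{lm:wire}
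Let $G$ be a wire on $e$, and let $\ell$ be the line containing $e$.
Let $S$ be a continuum containing the tips of $G$ and two points $z,z'$ with
$\nu\cdot z<\nu\cdot z'$. Suppose that the $\nu$-coordinates of all tips lie
strictly between those of $z$ and $z'$. Then
\[
  |S|\ge\nu\cdot(z'-z)+|G|-|e| .
\]
In case of equality $\dist(z,\ell)=\dist(z',\ell)$. If this distance is zero,
then $S$ is $G$ with its first and last edges lengthened or shortened so as to
end at $z$ and $z'$.
\end{lemma}
\begin{proof}
The case $N=0$ is clear, so let $N\ge2$. It suffices to consider a shortest
continuum which contains the tips and meets the hyperplanes through $z$ and
$z'$ orthogonal to $\nu$. Indeed, once the inequality is known, any $S$ giving
equality is such a continuum.
The tips of consecutive jogs are separated by a slab of width greater than
$24\eta$. By Lemma~\ref{lm:crossing} with $r=4\eta$, there are points
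$z_1,\dots,z_{N-1}$ which divide $S$ into $N$ continua $S_k$. Here $S_k$
contains $z_{k-1}$, $z_k$ and the tips $a,b$ of the $k$-th jog, with $z_0=z$
and $z_N=z'$.

Fix $k$, and let $u,w$ be the vectors of the $k$-th jog. The set $S_k$
contains two points $x,y$ and five non-overlapping arcs, possibly trivial, of
the following form. One joins $x$ to $y$, two join $x$ to $z_{k-1}$ and to one
of $a,b,z_k$, and two join $y$ to the remaining two points.
If $x$ is joined to $a$, then, since $u=\nu+w$,
\begin{align*}
 |S_k|&\ge\nu\cdot(x-z_{k-1})+w\cdot(x-a)+u\cdot(y-x)
          +w\cdot(b-y)+\nu\cdot(z_k-y)\\
      &=\nu\cdot(z_k-z_{k-1})+w\cdot(b-a).
\end{align*}
If $x$ is joined to $b$, the same computation with $a,b$ interchanged and
$(u,w)$ replaced by $(-w,-u)$ gives
$|S_k|\ge\nu\cdot(z_k-z_{k-1})+u\cdot(b-a)$.
This last bound also holds if $x$ is joined to $z_k$, because then
$|S_k|\ge|z_k-z_{k-1}|+|b-a|$.
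By \eqref{eq:jog} we have $u\cdot(b-a)>w\cdot(b-a)=\frac72\eta$.
Summing over $k$ proves the inequality.

In case of equality the first alternative holds for every $k$, and $S_k$
consists of five segments with the directions used above.
Then $x-P$ and $y-Q$ are multiples of $w$, and $y-x$ is a multiple of $u$.
Hence $x-P=y-Q$. So all the points $z_k$ are displaced from the lines of the
corresponding edges of $G$ by the same vector orthogonal to $\nu$. If this
vector is zero, then $x=P$ and $y=Q$ for every jog.
\end{proof}

The following lemma allows us to cut almost minimal competitors.

\begin{lemma}\label{lm:cut}
Let $X$ and $D$ be compact sets. Suppose that a regular tree $\Gamma$ is the
only shortest continuum containing $X$ and meeting $D$, and that $\Gamma$
meets $D$ only in its root. Let $I_1,\dots,I_k$ be closed segments in the
interiors of distinct edges of $\Gamma$.
Then for every sufficiently small $\eps>0$ there is $\delta>0$ with the
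following property. If a continuum $S$ satisfies
\[
  S\cap D\ne\emptyset,\qquad X\subset N_\delta(S),\qquad |S|\le|\Gamma|+\delta,
\]
then $S\subset N_\eps(\Gamma)$, and for each $j$ some $(d-1)$-dimensional disc
of radius $\eps$, orthogonal to $I_j$ and centered on $I_j$, meets $S$ in
exactly one point $z_j$.

These discs divide $N_\eps(\Gamma)$ into $k+1$ regions, one around each of the
parts into which their centers divide $\Gamma$. The traces of $S$ on the
closed regions are continua, which we call the \emph{pieces} of $S$.
They meet only in the points $z_j$, and the piece around the root contains
$S\cap D$.
\end{lemma}
\begin{proof}
The components of $\Gamma$ minus the interiors of the $I_j$ are $k+1$ disjoint
compact sets. So for small $\eps$ the regions are as described, wherever the
centers lie on the $I_j$, and $D\cap N_\eps(\Gamma)$ lies in the region of the
root. We may also assume that the closed cylinder $Z_j$ of radius $\eps$ with
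axis $I_j$ meets $\Gamma$ only in $I_j$.

Suppose that there are counterexamples $S_n$ with $\delta=1/n$.
By Proposition~\ref{prop:known}(ii) a subsequence converges to a continuum
which contains $X$, meets $D$, and has length at most $|\Gamma|$.
This limit must be $\Gamma$, and therefore $|S_n|\to|\Gamma|$. Moreover
\[
  \limsup|S_n\cap Z_j|\le|\Gamma|-|\Gamma\setminus Z_j|=|I_j| .
\]
For large $n$ the coarea inequality gives a cross-section of $Z_j$ containing
at most one point of $S_n$. It contains exactly one, since $S_n$ is connected,
lies in $N_\eps(\Gamma)$, and has points on both sides of the cross-section.
This is a contradiction.

Finally, each piece is connected because it is a retract of $S$: collapse
the other pieces to the adjacent points $z_j$.
\end{proof}

We shall also need a periodic network with 120 degree junctions. The one below
is the honeycomb for $d=2$, and a network of the type called \textsf{ths} for
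$d=3$ (see \cite{AleGro17}).

\begin{lemma}\label{lm:net}
There are a connected, locally finite union $H\subset\RR^d$ of segments
meeting in threes at 120 degrees and a constant $M$ such that:
\begin{itemize}
\item[(i)] for all $x,y\in\RR^d$, any vertices of $H$ nearest to $x$ and to
$y$ are joined by a path in $H\cap N_M([x,y])$ of length at most $M(|x-y|+1)$;
\item[(ii)] there is a vertex $p$ with an edge going vertically upwards, from
which an infinite path in $H$ descends, with all slopes at least 30 degrees,
staying within distance $M$ of the vertical line through $p$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $b_k$, $k\in\ZZ$, run cyclically through the standard basis of
$\RR^{d-1}$. Let $c_k-c_{k-1}=b_k/2$ and $\alpha=1/(2\sqrt3)$. Put
\[
 U_k=(c_{k-1}+\ZZ^{d-1})\times\{-3k\alpha\},\qquad
 V_k=(c_k+\ZZ^{d-1})\times\{-3k\alpha-\alpha\}.
\]
Join each $p\in U_k$ to the points $p+(\pm b_k/2,-\alpha)\in V_k$, and each
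$q\in V_k$ to $q-(0,2\alpha)\in U_{k+1}$. All edges have length $2\alpha$ and
the three edge vectors at each vertex add up to zero.
The resulting set $H$ is invariant under translation by
$\ZZ^{d-1}\times6\alpha(d-1)\ZZ$. It is connected, since one can pass from any
level to any other, and on level $k$ one can move by $\pm b_k$.
Connectedness and periodicity give (i). For (ii) start at $p\in U_0$ and
descend, alternating the signs in the successive uses of each basis vector.
\end{proof}

\section{Main results}

Let $T$ be a regular tree. For each edge $e$ we fix a \emph{plate} $D_e$.
This is a closed $(d-1)$-dimensional disc of radius $\rho_e>0$, orthogonal to
$\nu_e$ and centered at $o_e^*=o_e-\tau_e\nu_e$, where $\tau_e\ge0$.
We require that
\begin{equation}\label{eq:plates}
  \sum_e(\rho_e+\tau_e)<\infty,\qquad
  \dist(x,D_e)>\tau_e\quad\text{for all }x\in T_e\setminus\{o_e\}.
\end{equation}
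This can always be achieved with $\tau_e=0$ and small radii. Positive
$\tau_e$ will be needed only in Theorem~\ref{th:selfsimilar}.

A \emph{dressing} of $T$ assigns to each edge $e$ a wire $G_e$ on $e$ and a
compact set $Y_e\subset G_e$, with $\sum_e|G_e|<\infty$. We put
\[
 \Sigma_e=\overline{\bigcup_{f\succeq e}G_f},\qquad
 X_e=\overline{\bigcup_{f\succeq e}Y_f},\qquad
 \Sigma_e^*=[o_e^*,o_e]\cup\Sigma_e,\qquad
 L_e=\tau_e+\sum_{f\succeq e}|G_f| .
\]
Consider the problem
\begin{equation}\tag{$P_e$}
  m_e=\min\{|S|\colon S\text{ is a continuum},\ S\supset X_e,\
  S\cap D_e\neq\emptyset\}.
\end{equation}
Clearly $m_e\le|\Sigma_e^*|\le L_e$. We call the dressing \emph{rigid} if, for
every $e$, the set $\Sigma_e^*$ is the only solution of $(P_e)$.

\begin{lemma}\label{lm:recursion}
A dressing is rigid if the following conditions hold.
\begin{itemize}
\item[(a)] If $e$ is childless, then $Y_e$ contains $v_e$ and the tips of
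$G_e$.
\item[(b)] If $e$ has children $e_1,e_2$, then every solution $S$ of $(P_e)$
is a union of continua $S_*,S_0,S_1,S_2$ with finite pairwise intersections,
and there are points $z_0\in S_*\cap S_0$ and $z_i\in S_0\cap S_i$, $i=1,2$,
with the following properties.
The set $S_*$ contains $S\cap D_e$ and the tips of $G_e$, and the
$\nu_e$-coordinate of $z_0$ exceeds those of $o_e$ and of these tips.
One has $t_i:=\nu_{e_i}\cdot(z_i-v_e)>0$, the orthogonal projection $z_i^*$ of
$z_i$ on the hyperplane of $D_{e_i}$ lies in $D_{e_i}$, and
$S_i':=S_i\cup[z_i^*,z_i]$ contains $X_{e_i}$.
\end{itemize}
\end{lemma}
\begin{proof}
We use three times the following observation. Suppose that the numbers
$a_e\in[0,L_e+\rho_e]$ vanish on childless edges and satisfy
$a_e\le a_{e_1}+a_{e_2}$ on the others. Then they all vanish, because the sum
of $L_f+\rho_f$ over the edges $f$ of generation $n$ tends to zero.

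If $e$ is childless, Lemma~\ref{lm:wire} with $z\in S\cap D_e$ and $z'=v_e$
shows that $m_e=L_e$ and that $\Sigma_e^*$ is the only solution of $(P_e)$.

\emph{Step 1: the minimum.}
Let $e$ have children, let $S$ solve $(P_e)$, and let $z\in S\cap D_e$.
By Lemma~\ref{lm:wire}, Lemma~\ref{lm:tripod} and the admissibility of $S_i'$
for $(P_{e_i})$, respectively,
\begin{equation}\label{eq:three}
\begin{aligned}
 |S_*|&\ge\tau_e+|G_e|+\nu_e\cdot(z_0-v_e),\\
 |S_0|&\ge\nu_e\cdot(v_e-z_0)+t_1+t_2,\\
 |S_i|&\ge m_{e_i}-\tau_{e_i}-t_i,\qquad i=1,2 .
\end{aligned}
\end{equation}
Adding these gives $L_e-m_e\le(L_{e_1}-m_{e_1})+(L_{e_2}-m_{e_2})$.
Hence $m_e=L_e$ for all $e$. It follows that all the inequalities
\eqref{eq:three} are equalities and that $S_i'$ solves $(P_{e_i})$.
It also follows that $|\Sigma_e^*|=L_e$, so that
$|\Sigma_e\cap[o_e^*,o_e]|=0$.

\emph{Step 2: the position of the root.}
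Let $\omega_e\le\rho_e$ be the supremum of $|z-o_e^*|$ over all solutions $S$
of $(P_e)$ and all $z\in S\cap D_e$.
In the situation of Step~1, the distance of $z_i$ from the line containing
$e_i$ is $|z_i^*-o_{e_i}^*|\le\omega_{e_i}$. By the equality cases of
Lemmas~\ref{lm:wire} and~\ref{lm:tripod}, $|z-o_e^*|$ is the distance of $z_0$
from the line containing $e$, and this is at most $\omega_{e_1}+\omega_{e_2}$.
Hence $\omega_e=0$ for all $e$. The same equality cases now give
\begin{equation}\label{eq:contains}
  S\supset[o_e^*,o_e]\cup G_e\cup[v_e,z_1]\cup[v_e,z_2].
\end{equation}

\emph{Step 3: uniqueness.}
Let $\beta_e\le L_e$ be the supremum of $|\Sigma_e^*\setminus S|$ over the
solutions of $(P_e)$. We have $S_i'=S_i\cup[o_{e_i}^*,v_e]\cup[v_e,z_i]$.
So by \eqref{eq:contains} and Step~1, the set $\Sigma_{e_i}\setminus S$ is
contained in $\Sigma_{e_i}^*\setminus S_i'$ up to a set of zero length.
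Thus $\beta_e\le\beta_{e_1}+\beta_{e_2}$, and all $\beta_e$ vanish.
Every solution of $(P_e)$ therefore contains $\Sigma_e^*$. Having the same
length, it coincides with $\Sigma_e^*$.
\end{proof}

\begin{lemma}\label{lm:dressing}
Let $T$ be a regular tree with plates satisfying \eqref{eq:plates}, and let
$\eps>0$. There is a rigid dressing with the following properties.
Each $G_e$ has at least two jogs, and $Y_e$ consists of its tips, together
with $v_e$ if $e$ is childless.
The set $\Sigma=\overline{\bigcup_eG_e}$ is a regular tree with
$\Sing\Sigma=\Sing T$ and $|\Sigma|<|T|+\eps$, and its Hausdorff distance from
$T$ is less than $\eps$.

Suppose in addition that $T=e_0\cup f_1(T)\cup f_2(T)$, where $e_0$ is the
trunk and $f_1,f_2$ are similarities of ratio $\lambda<1/2$ mapping $T$ onto
the trees of the two children of $e_0$. Suppose that the plates are the images
of $D_{e_0}$ under the compositions of $f_1,f_2$. Then the wires can be taken
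to be the corresponding images of $G_{e_0}$.
\end{lemma}
\begin{proof}
Put $T_e^*=[o_e^*,o_e]\cup T_e$. By \eqref{eq:plates} this is a regular tree
which meets $D_e$ only in its root. We construct three rigid dressings in turn.

\emph{Step 1: all points are in the datum.}
The dressing $G_e=Y_e=e$ is rigid. Indeed, a competitor in $(P_e)$ contains
$T_e$. By \eqref{eq:plates}, its part outside $T_e$ has length at least
$\tau_e$, with equality only if the competitor is $T_e^*$.

\emph{Step 2: clearing the triple points.}
Let $e$ have children. By Step~1 we can apply Lemma~\ref{lm:cut} with
$\Gamma=T_e^*$, $X=T_e$, $D=D_e$, and with the middle thirds of $e,e_1,e_2$ as
the segments. We use a radius smaller than $\rho_{e_1}$ and $\rho_{e_2}$, and
obtain a number $\delta_e>0$.

For each edge $f$ choose $\sigma_f\in(0,|f|/3)$ smaller than the finitely many
numbers $\delta_e$ with $e\preceq f$. Let $J_f$ be the closed segment obtained
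from $f$ by removing a stretch of length $\sigma_f$ at its beginning and, if
$f$ has children, another one at its end. Consider the dressing $G_f=f$,
$Y_f=J_f$, and denote its sets $X_e$ by $K_e$.

A solution $S$ of $(P_e)$ satisfies $|S|\le|T_e^*|$ and
$T_e\subset N_{\delta_e}(S)$. So Lemma~\ref{lm:cut} divides it into four
pieces $S_*,S_0,S_1,S_2$ at points $z_0,z_1,z_2$. The centers of the three
discs belong to $K_e\subset S$, hence they are the points $z_j$.
The piece $S_i$ contains $K_{e_i}\setminus[v_e,z_i]$.
Thus the conditions of Lemma~\ref{lm:recursion} hold, and this dressing is
rigid.

\emph{Step 3: the wires.}
Let $e$ have children. By Step~2 we can apply Lemma~\ref{lm:cut} with
$\Gamma=T_e^*$, $X=K_e$ and $D=D_e$. This time we take as $I_0$ the middle
third of the stretch removed at the end of $e$, and as $I_i$ the middle third
of the stretch removed at the beginning of $e_i$. We use a radius $\eps_e$
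smaller than $\rho_{e_1}$, $\rho_{e_2}$ and than one third of each of the
positive numbers
\begin{equation}\label{eq:distances}
\begin{gathered}
 \dist(J_e,\,I_0\cup T_{e_1}\cup T_{e_2}),\\
 \dist(K_{e_1},\,I_1\cup e\cup T_{e_2}),\qquad
 \dist(K_{e_2},\,I_2\cup e\cup T_{e_1}).
\end{gathered}
\end{equation}
We obtain a number $\delta_e'$, which we may take smaller than $\eps_e$ and
$\eps$. For childless $e$ put $\delta_e'=\eps/2$.

Choose wires $G_f$ whose jogs project into the interior of $J_f$, so that for
every $e$ and every $f\succeq e$
\begin{equation}\label{eq:fine}
\begin{gathered}
 G_f\setminus f\subset N_{\delta_e'/2}(J_f),\qquad
 J_f\subset N_{\delta_e'/2}(\{\text{tips of }G_f\}),\\
 \sum_{g\succeq e}(|G_g|-|g|)<\delta_e' .
\end{gathered}
\end{equation}
To do so, first place sufficiently many equally spaced jogs on each $J_f$, and
then make them sufficiently small. For the last condition, enumerate the edges
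and require $|G_f|-|f|<2^{-k}\min_{e\preceq f}\delta_e'$ for the $k$-th edge
$f$. Define $Y_f$ as in the statement.

By \eqref{eq:distances} and \eqref{eq:fine}, the sets $G_e$, $\Sigma_{e_1}$,
$\Sigma_{e_2}$ pairwise meet only in $v_e$. So $\Sigma$ is a regular tree.
Its infinite chains pass through the same vertices $v_e$ as those of $T$,
whence $\Sing\Sigma=\Sing T$. The bounds on length and distance follow from
\eqref{eq:fine}.

Let $S$ solve $(P_e)$ for this dressing, where $e$ has children.
By \eqref{eq:fine} we have $K_e\subset N_{\delta_e'}(S)$ and
$|S|\le|T_e^*|+\delta_e'$. So Lemma~\ref{lm:cut} divides $S$ into four pieces.
By \eqref{eq:distances} and \eqref{eq:fine}, the tips of $G_e$ lie in the
piece $S_*$ around the root, and $X_{e_i}$ lies in the piece $S_i$ beyond
$I_i$. The other conditions of Lemma~\ref{lm:recursion} follow from the
position of $I_0,I_1,I_2$ and from $\eps_e<\rho_{e_i}$. Hence the dressing is
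rigid.

\emph{Step 4: the self-similar case.}
Make the choices of Steps~2 and~3 for the trunk, and transport them by the
compositions of $f_1,f_2$. All the quantities attached to an edge of
generation $n$ are then multiplied by $\lambda^n$. So the conditions for a
pair $e\preceq f$ follow from those for $e=f=e_0$, and the last condition in
\eqref{eq:fine} becomes $(|G_{e_0}|-|e_0|)/(1-2\lambda)<\delta'_{e_0}$.
\end{proof}

We can now prove the approximation theorem.

\begin{theorem}[approximation]\label{th:approx}
Let $T\subset\RR^d$ be a regular tree and $\eps>0$. There is a regular tree
$\Sigma$ at Hausdorff distance less than $\eps$ from $T$, with
$|\Sigma|<|T|+\eps$ and $\Sing\Sigma=\Sing T$, such that for $C=\End\Sigma$
\[
  S\in\M(C)\quad\text{if and only if}\quad
  \Sigma\setminus C\subset S\subset\Sigma .
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lm:dressing} with $\tau_e=0$ for all $e$. If $e_0$ is the
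trunk, then $C=X_{e_0}\cup\{o_{e_0}\}$.
Let $S\cup C$ be connected and $|S|<\infty$. Since $|C|=0$, the continuum
$\overline{S\cup C}$ has length $|S|$, and it is admissible for $(P_{e_0})$.
Hence $|S|\ge|\Sigma|$, with equality only if $\overline{S\cup C}=\Sigma$.
In that case $S\cup C$ is a connected subset of $\Sigma$ containing all
endpoints, so $S\cup C=\Sigma$. The converse is immediate.
\end{proof}

To prescribe the singular set it now suffices to find a regular tree, without
any regard to minimality.

\begin{lemma}\label{lm:skeleton}
Let $K\subset\RR^d$ be a nonempty compact set with $|K|=0$, contained in a
continuum $\Gamma$ of finite length. Then $K=\Sing T$ for some regular tree
$T$.
\end{lemma}
\begin{proof}
We may assume $\diam\Gamma>0$. Constants $c$ depend only on $d$. For a cube
$Q$ meeting $K$, let $\Lambda(Q)$ be the least length of a continuum
containing $K\cap Q$.

\emph{Step 1: cubes.}
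We claim that there are finite families $\Q_n$, $n\ge0$, of disjoint closed
cubes with the following properties. Each cube meets $K$, and the interiors of
the cubes of $\Q_n$ cover $K$. The family $\Q_0$ consists of one cube, and
each cube of $\Q_{n+1}$ lies in the interior of a cube of $\Q_n$, its
\emph{parent}. Finally,
\begin{equation}\label{eq:cubes}
  \sum_n\sum_{Q\in\Q_n}(\Lambda(Q)+\diam Q)<\infty .
\end{equation}

The projections of $K$ on the coordinate axes are null sets. So for every
$r>0$ there is a grid of cubes of diameter $r$ whose faces miss $K$.
Let $Q$ be a cube of this grid and $x\in K\cap Q$. Consider the map which
fixes the ball $\bar B_r(x)$, sends $x+t\nu$ to $x+(2r-t)\nu$ for $|\nu|=1$
and $r\le t\le2r$, and sends all other points to $x$. It is $1$-Lipschitz, and
it maps $\Gamma$ to a continuum containing $K\cap Q$. Hence
$\Lambda(Q)\le|\Gamma\cap B_{2r}(x)|$.
If $4r<\diam\Gamma$, then also $r\le|\Gamma\cap B_{2r}(x)|$.
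Choose one such ball for each cube of the grid which meets $K$. These balls
have bounded overlap, so
\[
  \sum_Q(\Lambda(Q)+\diam Q)\le c\,|\Gamma\cap N_{2r}(K)| .
\]
The right hand side tends to $c|K|=0$ as $r\to0$. We obtain $\Q_n$, $n\ge1$,
by taking $r$ sufficiently small and shrinking these cubes slightly.

\emph{Step 2: growing the tree.}
We construct finite regular trees $R_n$ which meet each $Q\in\Q_n$ in exactly
one point $p_Q$, an endpoint of $R_n$ different from the root.
Let $R_0$ be a segment ending on the cube of $\Q_0$ and otherwise disjoint
from it. To pass from $R_n$ to $R_{n+1}$, we do the following for each
$Q\in\Q_n$.

Enlarge the children $Q'$ of $Q$ slightly to concentric cubes $Q''$ which are
still disjoint and interior to $Q$. By Proposition~\ref{prop:known}(i) there
is a closed polygonal line in $Q$, of length at most $2\Lambda(Q)+2\diam Q$,
through $p_Q$ and through a point of $K$ in each child. Replace each maximal
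subarc lying in the interior of some $Q''$ by a polygonal path on
$\partial Q''$ with the same endpoints and at most $c$ times longer.
We obtain a polygonal line $\Pi\subset Q$ which contains $p_Q$, meets every
$\partial Q''$, and is disjoint from the cubes $Q'$. For each child take a
segment from a point of $\Pi\cap\partial Q''$ to the center of $Q'$.

Let $\nu$ be the direction of the edge of $R_n$ ending at $p_Q$. Shorten this
edge slightly, so that it ends at a point $p_Q'\notin Q$. Take a copy of the
network $H$ of Lemma~\ref{lm:net}, scaled by a small factor $\theta$. Place it
so that its vertex $p$ is at $p_Q'$ and its downward direction is $\nu$.
In this copy consider the following paths:
\begin{itemize}
\item the descending path from $p_Q'$, followed as far as the level of $p_Q$
and then joined to a vertex nearest to $p_Q$;
\item paths following the sides of $\Pi$, given by Lemma~\ref{lm:net}(i);
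\item for each child $Q'$, a path following the chosen segment, stopped at its
first point $p_{Q'}$ in $Q'$.
\end{itemize}
Using one nearest vertex for each of the finitely many points involved, we
make their union connected. If $\theta$ is small, the union meets each child
$Q'$ only in $p_{Q'}$. It meets the shortened tree only in $p_Q'$, because the
first path descends and the others stay close to $Q$.
It lies in an arbitrarily small neighbourhood of $Q\cup[p_Q',p_Q]$. In
particular the unions built for different cubes are disjoint, and for $n\ge1$
we can keep each of them inside the parent of $Q$. Its length is at most
\begin{equation}\label{eq:cost}
  c\Bigl(\Lambda(Q)+\diam Q+\sum_{Q'}\diam Q'\Bigr).
\end{equation}

Add to the shortened tree a minimal subtree of this union joining $p_Q'$ to
the points $p_{Q'}$. At each corner of the resulting tree two edges meet at
120 degrees; one such corner is $p_Q'$. Add there a third edge which completes
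the triple point. We take these edges so short that they meet nothing else,
avoid the cubes of $\Q_{n+1}$, and do not affect the bound \eqref{eq:cost}.
This defines $R_{n+1}$.

\emph{Step 3: the limit.}
Each edge is shortened at most once. The final edges have finite total length
by \eqref{eq:cubes} and \eqref{eq:cost}, and they meet only as prescribed.
They are disjoint from $K$, since every $R_n$ is. The infinite chains issuing
from the root correspond bijectively to the nested sequences of cubes
$Q_n\in\Q_n$: such a chain passes through the triple points $p'_{Q_n}$ and
converges to the point $\bigcap_nQ_n$. These sequences in turn correspond
bijectively to the points of $K$. So the final edges define a regular tree
with singular set $K$.
\end{proof}

This leads to the characterization announced in the introduction.

\begin{theorem}[singular sets]\label{th:singular}
For a nonempty compact set $K\subset\RR^d$, $d\ge2$, the following are
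equivalent.
\begin{itemize}
\item[(i)] $K=\Sing S$ for an indecomposable solution $S$, of finite length,
to the Steiner problem with some compact datum.
\item[(ii)] $\HH^1(K)=0$ and $K$ is contained in a rectifiable curve.
\item[(iii)] There is a regular tree $\Sigma$ with $\Sing\Sigma=K$ such that,
for $C=\End\Sigma$, one has $\M(C)=\{S\colon\Sigma\setminus C\subset
S\subset\Sigma\}$.
\end{itemize}
In \textup{(iii)} the set $C\setminus K$ is countable, and its set of
accumulation points is $K$.
\end{theorem}
\begin{proof}
Suppose that (i) holds with datum $C$, and put $S'=S\setminus C$.
By Proposition~\ref{prop:known}(iv) we have $K\subset\bar S'\setminus S'$.
By Proposition~\ref{prop:known}(i), the set $\bar S'$ has the same length as
$S'$ and is the image of a rectifiable curve. This gives (ii).
Lemma~\ref{lm:skeleton} and Theorem~\ref{th:approx} show that (ii) implies
(iii). Finally (iii) implies (i), because $\Sigma\setminus C$ is connected.

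For the last assertion, the tree $\Sigma$ given by Theorem~\ref{th:approx} is
locally finite away from $K$, and every wire in it has tips.
\end{proof}

\begin{remark}
Condition (ii) holds for every compact null subset of a line, and there are
such sets of Hausdorff dimension $1$. Hence the singular sets of planar
indecomposable Steiner trees of finite length take all dimensions in $[0,1]$.
Condition (ii) also holds for every compact set of upper box dimension less
than $1$, and so for every self-similar set of similarity dimension less than
$1$. To see this, join each point of a maximal $2^{-k-1}$-separated subset to
a nearest point of a maximal $2^{-k}$-separated subset, for all $k\ge0$; the
total length is finite. In general, the subsets of rectifiable curves are
described by the travelling salesman theorem \cite{Jon90,Oki92}.
The points of $C\setminus K$ cannot be dispensed with in general: if $K$ lies
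on a line, its own Steiner tree is contained in that line.
\end{remark}

In the last theorem the only isolated point of the datum is the root. We
identify $\RR^2$ with $\CC$ and write $z=x+iy$.

\begin{theorem}[self-similar trees]\label{th:selfsimilar}
For every $s\in(0,1)$ there are finitely many contracting similarities $g_k$
of the plane and a finite regular tree $G$ with root $0$ such that the
nonempty compact sets defined by
\[
  A=\bigcup_kg_k(A),\qquad \Sigma=G\cup\bigcup_kg_k(\Sigma)
\]
have the following properties. The sets $g_k(A)$ are disjoint, and $A$ is a
Cantor set of Hausdorff dimension $s$. The set $\Sigma$ is a regular tree with
endpoints $C=\{0\}\cup A$. One has $S\in\M(C)$ if and only if
$\Sigma\setminus C\subset S\subset\Sigma$.
\end{theorem}
\begin{proof}
\emph{Step 1: a tree with isolated tips.}
Let $\lambda=2^{-1/s}<1/2$ and $f_\pm(z)=1+\lambda e^{\pm i\pi/3}z$.
Let $T=[0,1]\cup f_+(T)\cup f_-(T)$ be the binary tree studied in
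\cite{CheTep23,PaoSte23}.
The first edge of $f_+(T)$ rises by $\frac{\sqrt3}2\lambda$, and the next
edges do not descend. Along any chain the remaining edges descend by at most
$\frac{\sqrt3}2\lambda^3/(1-\lambda)<\frac{\sqrt3}2\lambda$.
So $f_\pm(T)\setminus\{1\}\subset\{\pm y>0\}$, and $T$ is a regular tree.
Since $\lambda/(1-\lambda)<1$, we also have
\begin{equation}\label{eq:halfstrip}
  T\setminus\{0\}\subset\{x>0,\ |y|<1\}.
\end{equation}
Therefore the segment $D=\{x=-7,\ |y|\le1\}$ and its images under the
compositions of $f_\pm$ satisfy \eqref{eq:plates}.

Lemma~\ref{lm:dressing} gives a wire $G$ on $[0,1]$, with tips
$a_1,\dots,a_q$, and compact sets
\[
 \Sigma^0=G\cup f_+(\Sigma^0)\cup f_-(\Sigma^0),\qquad
 X^0=\{a_1,\dots,a_q\}\cup f_+(X^0)\cup f_-(X^0).
\]
The regular tree $[-7,0]\cup\Sigma^0$ is the only shortest continuum
containing $X^0$ and meeting $D$. Taking $\eps$ small in that lemma, we may
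assume that $\Sigma^0$ satisfies \eqref{eq:halfstrip}.

\emph{Step 2: grafting copies at the tips.}
Let $n_j\in\CC$ be the direction of the edge of $G$ ending at $a_j$.
For small $\kappa>0$ define $\mu$ by $2\mu^s+q\kappa^s=1$, and put
\[
  g_\pm(z)=1+\mu e^{\pm i\pi/3}z,\qquad
  g_j(z)=a_j+\kappa n_jz,\quad j=1,\dots,q.
\]
These maps define $A$ and $\Sigma$. Since $s<1$, we have
$\theta:=2\mu+q\kappa<1$. As $\kappa\to0$ we have $\mu\to\lambda$. Hence
$A\to X^0$ and $\Sigma\to\Sigma^0$ in Hausdorff distance, because the fixed
point of a uniform contraction depends continuously on parameters. Also
$|G|/(1-\theta)\to|\Sigma^0|$.

For small $\kappa$ the set $\Sigma$ satisfies \eqref{eq:halfstrip}.
So $g_j(\Sigma)$ is a small set lying beyond the tip $a_j$. It meets $G$ only
in $a_j$, and it is disjoint from the other sets $g_k(\Sigma)$.
The set $g_\pm(\Sigma)$ consists of an initial segment and of a remainder
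close to the corresponding part of $f_\pm(\Sigma^0)$. So $G$, $g_+(\Sigma)$
and $g_-(\Sigma)$ pairwise meet only in $1$.
By self-similarity $\Sigma$ is a regular tree, in which the edge ending at
$a_j$ is prolonged by the trunk of $g_j(\Sigma)$.
Its endpoints are $\{0\}\cup A$, and $|\Sigma|=|G|/(1-\theta)$.
The sets $g_k(A)$ are disjoint, so $A$ is a Cantor set of dimension $s$
\cite{Hut81}.

From now on a \emph{solution} is a shortest continuum containing $A$ and
meeting $D$, and $m$ is its length. The set $\Sigma^*=[-7,0]\cup\Sigma$ is a
competitor, so $m\le7+|\Sigma|$.

\emph{Step 3: distant roots.}
Let $t\ge7$, and let a continuum $S\supset A$ contain a point $z$ of the line
$\{x=-t\}$. We claim that
\begin{equation}\label{eq:far}
  |S|\ge m-7+t .
\end{equation}
We claim moreover that in case of equality $S=[z,z']\cup S'$, where $[z,z']$
is horizontal, $z'$ lies in the slab $\{-7<x<0\}$, and $S'$ becomes a solution
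when the horizontal segment from $D$ to $z'$ is added to it.

We may assume that $S$ is shortest among the continua containing $A$ and
meeting $\{x=-t\}$. By Lemma~\ref{lm:crossing} with $r=1$, it lies in
$\{|y|\le1\}$ and is divided into two continua by a point $z'=x'+iy'$ with
$-7<x'<0$. The left one has length at least $t+x'$. The right one, $S'$,
becomes a competitor when a segment of length $7+x'$ is added. Both claims
follow.

\emph{Step 4: the minimum.}
Apply Lemma~\ref{lm:cut} to $[-7,0]\cup\Sigma^0$, $X^0$ and $D$, with a radius
smaller than $\lambda/2$. As segments take the middle thirds of all edges of
$G$ except the first, and the middle thirds of the first edges of $f_\pm(G)$.
The resulting $\delta$ does not depend on $\kappa$. By Step~2, for small
$\kappa$ the lemma applies to every solution $S$.

It gives one piece around each triple point of $G$, and one around the point
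$1$. It also gives pieces $S_j\supset g_j(A)$ and $S_\pm\supset g_\pm(A)$,
which are cut off at points $z_j$ and $z_\pm$. With the dot denoting the
scalar product of $\RR^2$, put
\[
  t_j=n_j\cdot(a_j-z_j),\qquad t_\pm=e^{\pm i\pi/3}\cdot(z_\pm-1)>0 .
\]
The numbers $t_j$ have a positive lower bound independent of $\kappa$, so we
may assume $t_j\ge7\kappa$.

Apply Lemma~\ref{lm:tripod} to the pieces around the triple points and around
$1$, using a point $z\in S\cap D$ for the first of them. The two terms coming
from an interior edge of $G$ add up to the length of that edge. So these
pieces have total length at least
\[
  7+|G|-\sum_jt_j+t_++t_- .
\]
By \eqref{eq:far} applied to $g_j^{-1}(S_j)$, we have
$|S_j|\ge\kappa(m-7)+t_j$.
Adding to $S_\pm$ the perpendicular from $z_\pm$ to $g_\pm(D)$, which has
length $7\mu+t_\pm$, we obtain $|S_\pm|\ge\mu(m-7)-t_\pm$. Altogether
\[
  m-7\ge|G|+\theta(m-7).
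\]
Hence $m=7+|\Sigma|$, and all the inequalities of this step are equalities.

\emph{Step 5: uniqueness.}
Let $\omega\le1$ be the supremum of $|z+7|$ over all solutions $S$ and all
$z\in S\cap D$. By the equalities in Step~4 and the equality case of Step~3,
the point $z_j$ is within $\kappa\omega$ of the line $g_j(\RR)$, and $z_\pm$
is within $\mu\omega$ of $g_\pm(\RR)$. Using the distance inequality of
Lemma~\ref{lm:tripod} at each triple point, from the tips towards the root,
we get $\omega\le\theta\omega$. So $\omega=0$.
By the same lemma, $S$ contains $[-7,0]$, the segments $[1,z_\pm]$, and all of
$G$ except possibly the segments $[z_j,a_j]$.

Let $\beta$ be the supremum of $|\Sigma^*\setminus S|$ over all solutions.
By Step~3, the set $S_j$ contains the segment $[z_j,g_j(-7)]$ and the image
under $g_j$ of a solution. So $S$ misses at most a length $\kappa\beta$ of
$[z_j,a_j]\cup g_j(\Sigma)$. The set $S_\pm\cup[g_\pm(-7),z_\pm]$ is the image
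under $g_\pm$ of a solution. So $S$ misses at most a length $\mu\beta$ of
$g_\pm(\Sigma)$. Thus $\beta\le\theta\beta$ and $\beta=0$. It follows that
$\Sigma^*$ is the only solution.

Finally, let $S\cup C$ be connected and $|S|\le|\Sigma|$. The continuum
$\overline{S\cup C}\cup[-7,0]$ is then a solution, so it equals $\Sigma^*$.
Hence $\overline{S\cup C}$ contains $\Sigma$, and comparing lengths we see that
it equals $\Sigma$. We conclude as in the proof of Theorem~\ref{th:approx}.
\end{proof}

\begin{remark}
The range of $s$ in Theorem~\ref{th:selfsimilar} cannot be enlarged.
Suppose that a tree of finite length is the union of a set $G$ of positive
length and of finitely many similar copies of itself, with overlaps of zero
length. Then the ratios of the copies add up to less than $1$, and the
attractor has dimension less than $1$.
\end{remark}

\end{document}
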